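\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Effective semiampleness on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a semiample divisor of numerical dimension $2$ on a Calabi--Yau threefold $X$. We prove that $ND$ is base point free, where $N=\lcm(1,\dots,24)$, and that $420D$ is base point free if $c_2(X)\cdot D=0$. The constant $420$ is optimal, and $N$ is optimal up to a divisor of $2\cdot17\cdot19\cdot23$. This makes the semiampleness criterion of Liu and Svaldi effective. With the recently announced solution of the Semiampleness Conjecture, it applies to every nef divisor of numerical dimension $2$.
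\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Linear systems on varieties with trivial canonical bundle are expected to be governed by numerical data. On a K3 surface, for example, twice any nef divisor is \emph{free}, that is, its complete linear system has no base points. This paper looks for a counterpart in dimension $3$. By a \emph{Calabi--Yau threefold} we mean a simply connected smooth projective threefold $X$ with $K_X\sim0$; thus $H^1(X,\OO_X)=H^2(X,\OO_X)=0$.

The qualitative form of the problem is the Semiampleness Conjecture, which asks for some multiple of a nef divisor $D$ on $X$ to be free. This has long been known when $\kappa(D)\ge0$ \cite{KMM}, and when $c_2(X)\cdot D>0$ \cite{Ogu}. Suppose that $D$ has numerical dimension $\nu(D)=2$. Building on work of Wilson and of Lazi\'c--Oguiso--Peternell \cite{LOP}, Liu and Svaldi \cite[Theorem~1.3]{LS} proved that $D$ is semiample provided that
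\begin{equation}\label{eq.LS}
\frac{c_3(X)}2\neq s-\sum_{j=1}^s g_j,
\end{equation}
where $g_1,\dots,g_s$ are the irregularities of resolutions of the prime divisors on which $D$ is numerically trivial. The substance of their theorem lies in the case $c_2(X)\cdot D=0$. A recent preprint of OpenAI on the Generalised Abundance Conjecture removes all such hypotheses.

\begin{thm}[{\cite[Corollary~1.2]{OAI}}]\label{thm.oai}
Every nef divisor on a Calabi--Yau threefold is semiample.
\end{thm}

These results do not say which multiples of $D$ are free. Explicit answers are known when $D$ is big \cite{OP,Kol97}, but the methods depend on bigness. The boundedness theorems for fibred Calabi--Yau threefolds \cite{Gro,FHS,EFGMS} give uniformity, but no numerical value. Our first result is an explicit constant in numerical dimension $2$. Set
\[
N:=\lcm(1,2,\dots,24)=2^4\cdot3^2\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19\cdot23 .
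\]

\begin{thm}[Theorem~\ref{thm.N1}]\label{thm.N}
Let $X$ be a Calabi--Yau threefold and $D$ a nef divisor on $X$ with $\nu(D)=2$. Then $ND$ is free.
\end{thm}

In the case at the heart of \cite{LS}, we find the best possible constant.

\begin{thm}[Theorem~\ref{thm.4201}]\label{thm.420}
Let $X$ be a Calabi--Yau threefold and $D$ a nef divisor on $X$ with $\nu(D)=2$ and $c_2(X)\cdot D=0$. Then $420D$ is free. More precisely, there is an integer $1\le r\le7$ such that, for $m\geq28$, the divisor $mD$ is free if and only if $r$ divides $m$.
\end{thm}

Theorem~\ref{thm.oai} is used only to know that $D$ is semiample. Independently of \cite{OAI}, Theorems~\ref{thm.N} and~\ref{thm.420} therefore hold whenever \eqref{eq.LS} holds, whenever $\kappa(D)\geq0$, and whenever $c_2(X)\cdot D>0$.

Large constants cannot be avoided.

\begin{thm}\label{thm.ex}
Let $n\in\{3,4,5\}$ or $7\le n\le13$. There are a Calabi--Yau threefold $X$ and a nef divisor $D$ on $X$ with $\nu(D)=2$ such that $mD$ is not free unless $n$ divides $m$. For $n\in\{3,4,5,7\}$, one can take $D$ semiample with $c_2(X)\cdot D=0$.
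\end{thm}

Thus the integers that can replace $420$ in Theorem~\ref{thm.420} are exactly its multiples. Any integer that can replace $N$ in Theorem~\ref{thm.N} is a multiple of
\[
360360=N/(2\cdot17\cdot19\cdot23).
\]
We have not been able to decide whether the four remaining factors are needed.

A short additional argument gives an explicit form of abundance in all numerical dimensions, which does not depend on \cite{OAI}.

\begin{cor}\label{cor.all}
If $D$ is an effective nef divisor on a Calabi--Yau threefold, then $ND$ is free.
\end{cor}

The obstruction to freeness is that $D$ may restrict to a non-trivial torsion line bundle on finitely many fibres of its Iitaka fibration. After flops, these fibres lie over Du Val points of the base. Multiple fibres over points of type $A_{n-1}$ are familiar from free quotients of elliptic threefolds, see for instance \cite{AGO}. Locally every $n$ occurs, so a bound has to be global.

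For Theorem~\ref{thm.N}, we show that the base carries a Calabi--Yau boundary which misses the singular points and has coefficients at most $5/6$. An intersection computation then gives $n\le24$. Boundaries of this kind also underlie the bounds of Birkar and Lee on the Picard number of the base, surveyed in \cite{Lee}. For Theorem~\ref{thm.420}, we use that $X$ is birational to a quotient of a product, a fact due to Oguiso and Sakurai \cite{OS}, and we interpret $n$ as the order of a symplectic automorphism of a surface.

\section{Preliminaries}

We work over $\CC$. Divisors have integer coefficients unless they are called $\Q$-divisors. A \emph{fibration} is a surjective morphism with connected fibres between normal projective varieties, and a divisor is \emph{vertical} if none of its components dominates the base. A rational function with vertical divisor comes from the base. Hence a vertical divisor which is $\Q$-linearly equivalent to a pull-back is itself the pull-back of a $\Q$-Cartier $\Q$-divisor.

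\subsection{The index of a semiample divisor}

We use the following special case of Koll\'ar's version of the Angehrn--Siu theorem.

\begin{thm}[{\cite[Theorem~5.8]{Kol97}}]\label{thm.AS}
Let $(W,\Theta)$ be a projective klt pair of dimension $d$ with $K_W+\Theta\equiv0$, and let $A$ be an ample Cartier divisor on $W$. Then $kA$ is free for every integer $k>d(d+1)/2$.
\end{thm}

If $X\to W$ is a fibration of a Calabi--Yau threefold, then $W$ carries a boundary $\Theta$ as above, by \cite[Theorem~0.2]{Amb}. In particular, if $W$ is a surface, it has quotient singularities.

Let $D$ be a semiample divisor on $X$ with Iitaka fibration $f\colon X\to W$. We define the \emph{index} $r(D)$ as the least positive integer $r$ such that $rD\sim f^*A$ for a Cartier divisor $A$ on $W$. This $A$ is ample, and every free multiple of $D$ is pulled back from $W$. Theorem~\ref{thm.AS} therefore gives the following.

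\begin{lem}\label{lem.index}
If $mD$ is free, then $r(D)$ divides $m$. If $\nu(D)=2$, then $k\,r(D)D$ is free for all $k\ge4$.
\end{lem}

\subsection{Equidimensional models}

The next lemma is well known, cf.~\cite{Nak,Ogu}.

\begin{lem}\label{lem.equi}
Let $f\colon X\to W$ be a fibration of a Calabi--Yau threefold over a surface. After finitely many flops over $W$, it factors as an equidimensional fibration $g\colon X\to S$ followed by a birational morphism $\mu\colon S\to W$.
\end{lem}

\begin{proof}
Suppose that $f^{-1}(w)$ contains a divisor. Let $A$ be very ample on $W$, and pull back the system of members of $|A|$ through $w$. The result has a fixed part $F\ne0$, supported over $w$, and a mobile part with general member $M$. For small $\varepsilon>0$, a $(K_X+\varepsilon M)$-MMP over $W$ consists of flops, and these preserve smoothness \cite{Kol89}. So we may assume that $M$ is $f$-nef.

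By the Cone Theorem, $M+kf^*A$ is nef for $k\gg0$, hence semiample by \cite{KMM}. The fibration $X\to W'$ defined by $M+(k+1)f^*A$ factors $f$, and $W'\to W$ is birational because $M$ is vertical. If it were an isomorphism, $F$ would be the pull-back of a $\Q$-divisor on $W$, which is absurd. Thus the Picard number of the base has increased. It is bounded by that of $X$, so the process stops.
\end{proof}

If $f$ is the Iitaka fibration of $D$, these flops do not change $r(D)$. They do not change $c_2(X)\cdot D$ either, since a general member of a free multiple of $D$ misses the flopped curves.

\subsection{The base of an equidimensional fibration}\label{sec.base}

Let $g\colon X\to S$ be an equidimensional fibration of a Calabi--Yau threefold over a surface, and let $\Omega$ generate $H^0(X,K_X)$. For a general very ample curve $Z\subset S$, the surface $X_Z=g^{-1}(Z)$ is smooth, and its canonical bundle is the pull-back of a line bundle on $Z$. Hence $X_Z\to Z$ is a relatively minimal elliptic fibration, without multiple fibres by Kodaira's formula. So there is an open set $S^\circ\subset S_{\rm reg}$, with finite complement in $S$, over which all fibres are non-multiple Kodaira fibres. Each of them has a reduced component.

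Over $S^\circ$, the fibration is thus locally isomorphic to its Jacobian fibration, and $g_*\omega_{X/S}=\OO_S(-K_S)$. The Jacobian has a minimal Weierstrass equation
\[
y^2=x^3+ax+b,\qquad a\in H^0(S,-4K_S),\quad b\in H^0(S,-6K_S).
\]
When the equation is written using a local generator $\vartheta$ of $K_S$, we have $\Omega=\vartheta\wedge dx/y$. By minimality, $\min(3\ord a,2\ord b)\le10$ along every prime divisor. This minimum is $0$ exactly when the fibre has type $I_k$ for some $k\ge0$. For general $\lambda\in\CC$, set
\[
B:=\tfrac1{12}\dv(a^3-\lambda b^2).
\]
Then $K_S+B\sim_\Q0$. By Bertini's theorem, the coefficients of $B$ are at most $5/6$. Since $K_{X_Z}^2=0$, adjunction and Noether's formula give
\begin{equation}\label{eq.c2}
c_2(X)\cdot g^*Z=c_2(X_Z)=12\chi(\OO_{X_Z})=12\,B\cdot Z .
\end{equation}

\begin{prop}\label{prop.local}
The surface $S$ has Du Val singularities, and none of its singular points lies on $\Supp B$.
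\end{prop}

\begin{proof}
Write a small neighbourhood of a singular point $w$ as $\Delta/\Gamma$, where $\Delta\subset\CC^2$ is a ball and $\Gamma\neq1$ acts linearly, freely away from $0$. Let $g'\colon X'\to\Delta$ be the normalized base change of $g$. The map $X'\to g^{-1}(\Delta/\Gamma)$ is unramified outside the curve $g^{-1}(w)$, so it is \'etale by purity. Thus $\Gamma$ acts freely on $X'$.

\smallskip\noindent{\bf Step 1: an invariant class.}
Let $C$ be the reduced fibre of $g'$ over $0$, and $V=H^1(C,\Q)$. As $\Delta$ is small, $V=H^1(X',\Q)$. For $1\neq\gamma\in\Gamma$, the Lefschetz fixed point theorem on $C$ gives
\[
\tr(\gamma\mid V)=1+\#\{\text{$\gamma$-stable components of }C\}\ge1 .
\]
In particular, $V\neq0$.

Let $F$ be a smooth fibre of $g'$. The group $H_1(X',\Z)$ is generated by $H_1(F,\Z)$ and by lifts of the meridians of the discriminant curves. These lifts can be chosen to bound discs transverse to reduced fibre components. Hence $V$ embeds in the monodromy invariants of $H^1(F,\Q)$, and $\dim V\le2$. A non-trivial automorphism of $V$ of finite order and trace at least $1$ has order $6$, and its cube has trace $-2$. Therefore $\Gamma$ acts trivially on $V$. Fix $\alpha\in V$ restricting to a primitive integral class on $F$.

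\smallskip\noindent{\bf Step 2: $w\notin\Supp B$.}
The monodromy of $g'$ fixes $\alpha$, so it is unipotent, and all fibres over $\Delta\setminus\{0\}$ have type $I_k$. Regard $a,b$ as functions on $\Delta$, using a generator $\vartheta$ of $K_\Delta$. They do not both vanish along any curve.

Let $\varpi$ be the period of $dx/y$ along the cycle dual to $\alpha$, and write the period lattice as $\varpi(\Z+\Z\tau)$ with $\operatorname{Im}\tau>0$. Away from the discriminant, $\varpi$ and $q=e^{2\pi i\tau}$ are single-valued and holomorphic. The bounded function $q$ extends to $\Delta$, with $|q|<1$ by the maximum principle. So the $j$-invariant extends to a holomorphic map $\Delta\to\PP^1$. Hence $a$ and $b$ have no common zero, and $w\notin\Supp B$.

\smallskip\noindent{\bf Step 3: $\Gamma\subset \mathrm{SL}_2(\CC)$.}
Up to non-zero constants, $\varpi^4a$ and $\varpi^6b$ are the Eisenstein series $E_4(q)$ and $E_6(q)$. These have no common zero in the unit disc. Thus $\varpi$ and $\varpi^{-1}$ are locally bounded, and $\varpi\vartheta$ extends to a nowhere vanishing $2$-form on $\Delta$. Up to sign, this form is the integral of $\Omega\wedge\alpha$ along the fibres, so it is $\Gamma$-invariant. Evaluating it at $0$ gives the claim.
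\end{proof}

\begin{lem}\label{lem.rational}
We have $B\neq0$, and $S$ is rational.
\end{lem}

\begin{proof}
The complement of $g^{-1}(S_{\rm reg})$ in $X$ has codimension at least $2$, so $S_{\rm reg}$ is simply connected. If $B=0$, then $K_S$ is torsion, hence trivial. A generator pulls back to a non-zero holomorphic $2$-form on $X$, a contradiction. The minimal resolution of $S$ therefore has Kodaira dimension $-\infty$. Its irregularity is $0$, since $X$ dominates it.
\end{proof}

\begin{lem}\label{lem.descent}
Let $D$ be a semiample divisor whose Iitaka fibration is $\mu\circ g$, with $\mu\colon S\to W$ birational. Then $D\sim g^*H$ for a Weil divisor $H$ on $S$. Moreover, $r(D)$ divides the least common multiple $r_S$ of the exponents of the local analytic class groups of $S$.
\end{lem}

\begin{proof}
On $X_Z$, both $D$ and the canonical class are numerically multiples of a fibre. So $\chi(X_Z,D)=\chi(\OO_{X_Z})=B\cdot Z>0$. If $D$ were non-trivial on the general fibre, then $g_*\OO_{X_Z}(D)$ would vanish and $R^1g_*\OO_{X_Z}(D)$ would be torsion, giving $\chi(X_Z,D)\le0$. Hence we may assume that $D$ is vertical, so that $D=g^*H$ for a $\Q$-divisor $H$. The fibres over $S^\circ$ have reduced components, so $H$ is integral.

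The divisor $r_SH$ is Cartier and numerically trivial over $W$. By the relative Basepoint-free Theorem, applied with a klt Calabi--Yau boundary on $S$, it is pulled back from a Cartier divisor on $W$.
\end{proof}

The exponent in the lemma is $n$ for a point of type $A_{n-1}$, and is at most $4$ for the other Du Val points.

\section{Proof of Theorem~\ref{thm.N}}

The main step is a statement about surfaces.

\begin{prop}\label{prop.24}
Let $S$ be a rational projective surface with Du Val singularities. Let $B\equiv-K_S$ be an effective $\Q$-divisor with coefficients at most $5/6$ and support in $S_{\rm reg}$. Suppose that $S$ has $k\geq1$ distinct points of types $A_{n_1-1},\dots,A_{n_k-1}$ with all $n_i\ge13$. Then
\[
n_1+\dots+n_k\le\frac{49}3+\frac{42}5\,k .
\]
In particular, $n_i\le24$, and $n_i+n_{i'}\le33$ for $i\neq i'$.
\end{prop}

\begin{proof}
After resolving the other singular points, we may assume that these are the only ones. Let $Y\to S$ be the minimal resolution. Its exceptional locus consists of $k$ chains of $(-2)$-curves, each of length at least $12$.

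\smallskip\noindent{\bf Step 1: blowing down the chains.}
We run a $K_S$-MMP, as in \cite{Mor}, and check inductively that each birational step contracts a curve to a smooth point.

Consider either a curve contracted by a birational step, or a fibre of a final conic bundle that passes through a singular point. Its strict transform $\ell$ on the minimal resolution is a $(-1)$-curve. Suppose that one of the following holds:
\begin{itemize}
\item $\ell\cdot C\geq2$ for a curve $C$ of a chain;
\item $\ell$ meets two curves $C,C'$ of the chains;
\item $\ell$ meets a curve $C$ which has two neighbours $C',C''$ in its chain.
\end{itemize}
Then $\ell+C$, respectively $2\ell+C+C'$ or $2\ell+2C+C'+C''$, has non-negative square. This is impossible, because the chains are long and so this divisor is supported on a proper part of a fibre.

Hence $\ell$ either misses the chains, or meets just one of them, transversally at an end. In the second case, $\ell$ and that chain can be blown down one curve at a time to a smooth point. In particular, they do not form a fibre of a conic bundle.

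A Du Val del Pezzo surface has at most $8$ exceptional curves on its minimal resolution. The MMP therefore ends with a smooth surface $S_0$, which is $\PP^2$ or a Hirzebruch surface. Factor $h\colon Y\to S_0$ into blow-ups, and let $\mathcal E$ be the set of total transforms on $Y$ of their exceptional curves. By the description above, there are pairwise distinct elements $e_{i,t}\in\mathcal E$, for $1\le i\le k$ and $1\le t\le n_i$, such that the $i$-th chain consists of the curves $e_{i,t}-e_{i,t+1}$.

\smallskip\noindent{\bf Step 2: computing $K_{S_0}^2$.}
Write $B=\sum b_jB_j$, and regard it as a divisor on $Y$. It misses the chains, so $m_{ij}:=B_j\cdot e_{i,t}$ does not depend on $t$. The only irreducible curve meeting $e_{i,1}$ negatively is $e_{i,1}-e_{i,2}$, so $m_{ij}\ge0$. Also,
\begin{equation}\label{eq.one}
\textstyle\sum_j b_jm_{ij}=-K_Y\cdot e_{i,1}=1 .
\end{equation}
Adjunction gives $-2\le(K_Y+B_j)\cdot B_j\le(1-b_j)B_j^2$, so that
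\begin{equation}\label{eq.self}
B_j^2\ge-\frac2{1-b_j}\ge-12 .
\end{equation}
Put $\bar B_j=h_*B_j$. Then
\begin{equation}\label{eq.push}
\textstyle\bar B_j\cdot\bar B_l=B_j\cdot B_l+\sum_{e\in\mathcal E}(B_j\cdot e)(B_l\cdot e).
\end{equation}
Let $J$ be the set of $j$ with $m_{ij}>0$ for some $i$. For $j\in J$ we get
\[
\bar B_j^2\ge\sum_in_im_{ij}^2-\frac2{1-b_j}>0 .
\]
So $B_j$ is not $h$-exceptional, and $B_j\cdot e\ge0$ for all $e\in\mathcal E$. It follows that $\bar B_j\cdot\bar B_l\ge\sum_in_im_{ij}m_{il}$ for distinct $j,l\in J$.

All the remaining products $\bar B_j\cdot\bar B_l$ are non-negative, except for the square of the negative section of $S_0$, if that section is one of the $\bar B_j$. By \eqref{eq.self} and \eqref{eq.push}, this square contributes at least $-12(5/6)^2=-25/3$ to $(h_*B)^2=K_{S_0}^2$. Summing and using \eqref{eq.one}, we obtain
\[
\sum_in_i\le\max\Big\{9,\ 8+\frac{25}3\Big\}+\sum_{j\in J}\psi(b_j),\qquad \psi(x):=\frac{2x^2}{1-x}.
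\]
For fixed $i$, the coefficients $b_j$ with $m_{ij}>0$ are at most $5/6$, and by \eqref{eq.one} their sum is at most $1$. The function $\psi$ is convex and increasing, with $\psi(0)=0$. So these coefficients contribute at most $\psi(5/6)+\psi(1/6)=42/5$.
\end{proof}

\begin{thm}\label{thm.N1}
Let $D$ be a semiample divisor with $\nu(D)=2$ on a Calabi--Yau threefold. Then $ND$ is free.
\end{thm}

\begin{proof}
To compute $r(D)$, we pass to the model of Lemma~\ref{lem.equi}. By Proposition~\ref{prop.local} and Lemma~\ref{lem.rational}, Proposition~\ref{prop.24} applies to $(S,B)$. Hence $r_S$ divides $N$. Since $19+23>33$, it is not divisible by both $19$ and $23$. By Lemma~\ref{lem.descent}, $N/r(D)$ is then an integer and is at least $19$. Lemma~\ref{lem.index} finishes the proof.
\end{proof}

\begin{rem}
The bound $24$ in Proposition~\ref{prop.24} is attained, on a surface known from F-theory \cite{AM}. Blow up $24$ infinitely near points along a section of square $12$ on $\mathbb F_{12}$. The resulting toric surface has two sections $\Sigma_0,\Sigma_\infty$ of square $-12$, which miss a chain of type $A_{23}$. The class $-K-\frac56(\Sigma_0+\Sigma_\infty)$ is nef, hence semiample, and is trivial on the chain.
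\end{rem}

\section{Proof of Theorem~\ref{thm.420}}

We use Nikulin's classification \cite{Nik}. A finite abelian group acting faithfully and symplectically on a K3 surface is one of
\[
\Z/n\ (n\le8),\quad(\Z/2)^k\ (k\le4),\quad(\Z/3)^2,\quad(\Z/4)^2,\quad\Z/2\times\Z/4,\quad\Z/2\times\Z/6 .
\]
By Lemma~\ref{lem.index}, it is enough to prove the following.

\begin{thm}\label{thm.4201}
Let $D$ be a semiample divisor on a Calabi--Yau threefold $X$ with $\nu(D)=2$ and $c_2(X)\cdot D=0$. Then $r(D)\le7$.
\end{thm}

\begin{proof}
We pass to the model $X\to S\to W$ of Lemma~\ref{lem.equi} and show that $r_S\le7$. Step 1 recovers, in the form we need, part of \cite[Theorem~0.3]{OS}.

\smallskip\noindent{\bf Step 1: a product cover.}
By \eqref{eq.c2} and linearity, $B\cdot H=0$. Thus $\mu$ contracts $\Supp B$. In particular $B$ does not move, so $a^3$ and $b^2$ are proportional and $12B$ is the discriminant. Over $U=S^\circ\setminus\Supp B$, the morphism $g$ is smooth, with all fibres isomorphic to one elliptic curve $E$.

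Choose an ample line bundle $L$ on $X$, and a line bundle $L_0$ on $E$ whose degree is the fibre degree of $L$. The isomorphisms from $E$ to a fibre which pull $L$ back to $L_0$ form a torsor over $U$ under a finite subgroup of $\Aut(E)$. A connected component is an \'etale Galois cover $U'\to U$ with group $G\subset\Aut(E)$, and
\[
g^{-1}(U)=(U'\times E)/G .
\]
Let $G_0\subset G$ be the subgroup of translations. As $B\neq0$, the monodromy on $H^1(E,\Z)$ is non-trivial, so $G\neq G_0$. The pull-back of $\Omega$ is $\eta\wedge dz$, where $\eta$ is a nowhere vanishing $G_0$-invariant $2$-form on $U'$.

Let $S'$ and $W'$ be the normalizations of $S$ and $W$ in $\CC(U')$. The map $W'\to W$ is \'etale outside a finite set, so $W'$ is klt. The form $\eta$ trivializes $K_{W'}$. Hence the minimal resolution $T$ of $W'$ is a K3 or an abelian surface. The group $G$ acts faithfully on $T$, and $G_0$ acts symplectically.

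\smallskip\noindent{\bf Step 2: singular points and stabilizers.}
We claim that every singular point $w$ of $S$ has type $A_{n-1}$ for some $n$, and that there is a point $p\in T$ whose stabilizer in $G$ is a cyclic subgroup of $G_0$ of order $n$.

Take $\Gamma$ and $X'\to\Delta$ as in the proof of Proposition~\ref{prop.local}. The simply connected set $\Delta^*=\Delta\setminus\{0\}$ maps to $U$, and the map lifts to $U'$. So $X'$ restricts to $\Delta^*\times E$, and $\Gamma$ acts on $E$ through a homomorphism $\rho\colon\Gamma\to G$. The projection to $E$ extends to $X'$, because the pull-back of $dz$ extends by Hartogs' theorem. The resulting proper bimeromorphic map of manifolds $X'\to\Delta\times E$ contracts no divisor, so it is an isomorphism.

Since $\Gamma$ acts freely on $X'$, it acts freely on $\{0\}\times E$. Thus $\rho$ embeds $\Gamma$ in $G_0$. As a finite abelian subgroup of $\mathrm{SL}_2(\CC)$, the group $\Gamma$ is cyclic. Injectivity of $\rho$ also identifies $\Delta$ with a neighbourhood of a point $p\in S'$ whose stabilizer is $\rho(\Gamma)$.

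The open set $U'\cup Gp\subset S'$ is smooth and $T$ is its minimal model, so the birational map from it to $T$ is a morphism. This morphism is \'etale, since $\eta$ has no zeros there. It is therefore an equivariant open immersion, which proves the claim.

\smallskip\noindent{\bf Case $T$ abelian.}
The linear parts of the elements of $G_0$ form a cyclic subgroup of $\mathrm{SL}_2(\CC)$, in which all the stabilizers of Step 2 embed. If a generator has eigenvalues $\xi^{\pm1}$, its trace on $H^1(T,\Z)$ is $2(\xi+\xi^{-1})$. So $\xi+\xi^{-1}$ is rational, and $r_S\le6$.

\smallskip\noindent{\bf Case $T$ a K3 surface.}
The abelian group $G_0$ contains an element of order $r_S$, so $r_S\le8$. Suppose that $r_S=8$. Then the stabilizer of some $p\in T$ is generated by an element $\gamma\in G_0$ of order $8$, and $G_0=\langle\gamma\rangle$ by Nikulin's list.

Pick $\sigma\in G\setminus G_0$. Its linear part $\xi\ne1$ on $E$ preserves the cyclic subgroup $G_0\subset E$ of order $8$. None of the polynomials $x^2+1$ and $x^2\pm x+1$ has a root modulo $8$. Hence $\xi=-1$ and $\sigma\gamma\sigma^{-1}=\gamma^{-1}$.

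Let $u$ and $v$ be the numbers of fixed points of $\gamma$ on $T$ with eigenvalues $e^{\pm\pi i/4}$ and $e^{\pm3\pi i/4}$, respectively. The holomorphic Lefschetz formula reads
\[
\frac u{2-\sqrt2}+\frac v{2+\sqrt2}=2,
\]
so $u=v=1$. Now $\sigma(p)$ is a fixed point of $\gamma$ with the same pair of eigenvalues as $p$. Therefore $\sigma(p)=p$, contradicting the choice of $p$.
\end{proof}

\section{Existence of divisors of large index}

In this section we prove Theorem~\ref{thm.ex}. In each example, $D$ has degree $0$ on an elliptic curve, and $mD$ is non-trivial on that curve unless $n$ divides $m$. Such a multiple cannot be free.

\subsection{Examples with $c_2(X)\cdot D=0$}\label{sec.ex0}

\begin{lem}\label{lem.quot}
Let a finite group $G$ act faithfully on a projective K3 surface $T$ and on an elliptic curve $E$, preserving the $3$-form of $T\times E$. Suppose that the translations of $E$ in $G$ form a proper cyclic subgroup $\langle\gamma\rangle$ of order $n$. Let $M$ be a $G$-invariant effective nef divisor on $T$. Assume that:
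\begin{enumerate}
\item[(a)] every element of $G\setminus\langle\gamma\rangle$ has fixed points on $T$, none of them on $\Supp M$;
\item[(b)] at some fixed point $p$ of $\gamma$, a local equation of $M$ is multiplied under $\gamma$ by a primitive $n$-th root of unity.
\end{enumerate}
Then there are a Calabi--Yau threefold $X$ and an effective semiample divisor $D$ on it with $\nu(D)=\nu(M)$ and $c_2(X)\cdot D=0$, such that $n$ divides $r(D)$.
\end{lem}

\begin{proof}
By \cite{BKR}, $(T\times E)/G$ has a projective crepant resolution $X$. The lifts of the elements of $G$ to $T\times\CC$ form a group. It is generated by the lifts of the elements of $G\setminus\langle\gamma\rangle$, and by (a) all of these have fixed points. So the quotient is simply connected by \cite{Arm}. Resolving quotient singularities does not change the fundamental group \cite[Theorem~7.8]{Kol93}, so $X$ is a Calabi--Yau threefold.

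The divisor $M\times E$ lies in the locus where $G$ acts freely. It descends to a divisor $D$ on $X$ with $\nu(D)=\nu(M)$, which is semiample because $M$ is. We have
\[
|G|\,c_2(X)\cdot D=c_2(T\times E)\cdot(M\times E)=0 .
\]
By (b), the pull-back of $\OO_X(D)$ to $(\{p\}\times E)/\langle\gamma\rangle$ is the line bundle of a faithful character of $\langle\gamma\rangle$. It therefore has order $n$.
\end{proof}

We now give such data, with $M$ big and $G=\langle\gamma,\sigma\rangle$. Put $\zeta=e^{2\pi i/n}$ and $\omega=e^{2\pi i/3}$.

\smallskip\noindent{\bf Case $n=7$.}
Let $T$ be the smooth double plane $w^2=x^5y+y^5z+z^5x$, and set
\[
\gamma(x,y,z,w)=(\zeta x,\zeta^2y,\zeta^4z,w),\qquad
\sigma(x,y,z,w)=(y,\omega z,\omega^2x,\omega^2w).
\]
Then $\sigma^3=1$ and $\sigma\gamma\sigma^{-1}=\gamma^2$. The $2$-form is fixed by $\gamma$ and multiplied by $\omega$ under $\sigma$. On $E=\CC/\Z[\omega]$, let $\sigma$ act by $\omega^{-1}$, and let $\gamma$ be the translation by a point $P$ of order $7$ with $\omega^{-1}P=2P$. Such a point exists because $2$ is a root of $x^2+x+1$ modulo $7$.

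Take $M=\{xyz=0\}$. An element of $G\setminus\langle\gamma\rangle$ has order $3$, so its fixed points in $\PP^2$ lift to fixed points in $T$. It permutes the coordinate lines cyclically, so these points are not on $M$. This gives (a). For (b), take the point over $(1:0:0)$, where the local equation $yz/x^2$ is multiplied by $\zeta^4$.

\smallskip\noindent{\bf Case $n=3,4,5$.}
We use singular double quadrics with dihedral symmetry; smooth ones were used in \cite{HK} to construct free quotients of products. Write $[u]=u+u^{-1}-2$, and set
\[
\varphi_3=[x^2/y]+[x/y^2],\qquad
\varphi_4=[x^2/y]-[y^2]+2[x^2y],\qquad
\varphi_5=[x^2/y]+[xy^2].
\]
The polynomials $x^2y^2\varphi_n$ are, in this order,
\begin{gather*}
x^3+y^3+x^4y+xy^4-4x^2y^2,\\
2y-x^2+y^3+x^4y-x^2y^4+2x^4y^3-4x^2y^2,\\
x+y^3+x^4y+x^3y^4-4x^2y^2 .
\end{gather*}
They define curves of bidegree $(4,4)$ on $\PP^1\times\PP^1$ passing through $(0,\infty)$. Outside the torus $(\CC^*)^2$ these curves are smooth, except for ordinary triple points at $(0,0)$ and $(\infty,\infty)$ when $n=3$.

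On the torus there are only nodes. For $n=3,5$, the two monomials in $\varphi_n$ are \'etale coordinates $u,v$, and the only singularity of $[u]+[v]=0$ is a node at $u=v=1$. For $n=4$, in the \'etale coordinates $u=x^2y$ and $v=y^2$ we have
\[
\varphi_4=(1-u^{-1})(2u-2+u/v-v).
\]
The two factors define smooth curves, which cross transversally at $u=1$, $v=\pm1$.

Hence the minimal resolution $T$ of the double cover $w^2=\varphi_n$ of $\PP^1\times\PP^1$ is a K3 surface, with $2$-form $dx\wedge dy/(xyw)$. Set
\[
\gamma(x,y,w)=(\zeta x,\zeta^2y,w),\qquad\sigma(x,y,w)=(x^{-1},y^{-1},-w).
\]
On any elliptic curve $E$, let $\gamma$ be a translation of order $n$ and let $\sigma=-1$. Let $M$ be the pull-back of the sum of the four lines outside the torus.

The elements $\gamma^k\sigma$ fix no point of these lines. Each of them is conjugate to $\sigma$ or, when $n=4$, to $\gamma\sigma$. The element $\sigma$ fixes the node $(x,y)=(1,1)$, and for $n=4$ the element $\gamma\sigma$ fixes the node $(e^{\pi i/4},-i)$. They therefore have fixed points on the exceptional rational curves over these nodes, which gives (a). For (b), take the point over $(0,\infty)$, where the local equation $x/y$ is multiplied by $\zeta^{-1}$.

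\subsection{Examples for $7\le n\le13$}

Here we pull back an elliptic surface with a multiple fibre along a pencil of plane curves.

\smallskip\noindent{\bf Step 1: the base.}
Write $n=a_0+a_1+a_2$ with $a_0=1$ and $1\le a_1,a_2\le6$. On $\PP^2$, put $l_0=x_0$, $l_1=x_1$, $l_2=x_1-x_0$, and
\[
Q=\prod_i l_i^{a_i},\qquad\varphi=\frac{x_2^n}Q,\qquad
b=(l_0l_1l_2)^6(1+\varphi)=(Q+x_2^n)\prod_i l_i^{6-a_i}.
\]
The polynomial $b$ has degree $18$. We check that $(\PP^2,\frac16\dv b)$ is klt. Its coefficients are less than $1$, and there are four points to examine. At the common point of the three lines, the multiplicity is $(18-n)/6<2$. At $l_i=x_2=0$, in suitable analytic coordinates and up to a unit, $b=x^6+x^{6-a_i}y^n$. This has a toric log resolution. The monomial valuation with weights $\alpha,\beta>0$ has log discrepancy
\[
\alpha+\beta-\tfrac16\min\{6\alpha,\ (6-a_i)\alpha+n\beta\}\ge\beta>0 .
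\]

Let $S\to\PP^2$ be the weighted blow-up of $(0:1:0)$ with weights $(n,1)$ on $(x_0,x_2)$, and let $\ell$ be its exceptional curve. The only singular point $w$ of $S$ is the origin of the chart
\[
x_1=1,\quad x_0=s^n,\quad x_2=st,\qquad(s,t)\sim(\zeta s,\zeta^{-1}t).
\]
In this chart, $\ell=\{s=0\}$ and $\varphi=t^n(1-s^n)^{-a_2}$.

\smallskip\noindent{\bf Step 2: the fibration.}
Let $E=\CC/\Z[\omega]$, with coordinate $z$, and let $P\in E$ have order $n$. On $\PP^1\setminus\{0,-1,\infty\}$, with coordinate $\tau$, consider the flat $E$-bundle with monodromy $z\mapsto z+P$ around $0$ and $z\mapsto\xi z$ around $-1$. Here $\xi$ is the primitive sixth root of unity that makes $(1+\tau)^{-1/6}dz$ single-valued. The monodromy group $G$ is finite, and the monodromy around $\infty$ is a rotation of order $6$ about some point of $E$.

Pull the associated $G$-cover back by $\varphi$, and let $\tilde S$ be the normalization of $S$ in it. Let $\tilde X$ be a projective resolution of $(\tilde S\times E)/G$ which is an isomorphism over the smooth locus. Over a neighbourhood of $w$ we have $\tilde X=(\Delta\times E)/(\Z/n)$, where $\Z/n$ acts on $E$ by translations of order $n$. Let $C$ be the reduced fibre over $w$. It is an elliptic curve whose normal bundle is a sum of two line bundles of order $n$.

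The formula
\[
\Omega=b^{-1/6}\,dx_0\wedge dx_2\wedge dz\qquad(x_1=1)
\]
defines a rational $3$-form on $\tilde X$. By Step 1 it is square integrable, hence holomorphic. Since $dx_0\wedge dx_2=ns^nds\wedge dt$, and $b$ is $s^{6n}$ times a unit near $w$, it does not vanish near $C$.

We claim that every prime divisor $Z\subset S$ is dominated by a prime divisor of $\tilde X$ not contained in $\dv\Omega$. If $Z$ is not in the strict transform of $\dv b$, the monodromy around $Z$ is trivial. Over a general point of $Z$, the fibration is then an $E$-bundle on which $\Omega$ has no zeros.

Otherwise the monodromy is a rotation. Near a general point of $Z$, the fibration has a section and is bimeromorphic to $y^2=x^3+b$, with $\Omega$ corresponding to a generator of the canonical sheaf of this model. The preimage of $Z$ in that model defines a divisorial valuation along which $\Omega$ has order $0$. It is not exceptional over the smooth threefold $\tilde X$, because $\Omega$ is holomorphic there. This proves the claim.

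The same description shows that, over the complement of a finite subset of $\PP^2$, all fibres have a reduced component. By \cite[Lemma~1.5]{Nor}, $\pi_1(E)$ then surjects onto $\pi_1(\tilde X)$. A meridian of $\{Q+x_2^n=0\}$ lifts to a contractible loop along a local section. So $(\xi-1)\pi_1(E)=\pi_1(E)$ maps to the identity, and $\tilde X$ is simply connected.

\smallskip\noindent{\bf Step 3: a minimal model.}
Run a $K_{\tilde X}$-MMP over $S$. It ends with a $\Q$-factorial terminal threefold $g\colon X_0\to S$. It only modifies the support of $\dv\Omega$, so a neighbourhood of $C$ is unchanged. On $X_0$, the effective divisor $\dv\Omega$ is $g$-nef, and by the claim it is very exceptional over $S$. Such a divisor is zero, by Shokurov's negativity lemma \cite[Lemma~3.3]{Bir}. Thus $K_{X_0}\sim0$. Moreover, $X_0$ is simply connected, so $H^1(X_0,\OO_{X_0})=H^2(X_0,\OO_{X_0})=0$.

Choose a Cartier divisor $A$ on $S$ with $\ell+A$ ample, and put $D_0=g^*(\ell+A)$. The divisor $\ell$ is Cartier away from $w$, and near $C$ its pull-back is defined by $s=0$. So $D_0$ is a nef Cartier divisor with $\nu(D_0)=2$, and $\OO_C(D_0)$ has order $n$.

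\smallskip\noindent{\bf Step 4: smoothing.}
A $\Q$-factorial terminal projective threefold with $K\sim0$ and $H^1(\OO)=0$ is smoothable \cite[Theorem~1.3]{NS}. Let $X_t$ be a smoothing of $X_0$ over a small disc. As $H^2(X_0,\OO_{X_0})=0$, all line bundles extend. So $X_t$ is projective, with trivial canonical bundle, and $D_0$ deforms to $D_t$.

The singularities of $X_0$ are isolated hypersurface singularities of dimension $3$, whose links and Milnor fibres are simply connected. Hence $\pi_1(X_t)=\pi_1(X_0)=1$, and $X_t$ is a Calabi--Yau threefold for $t\ne0$.

The normal bundle of $C$ has no cohomology, so $C$ deforms to an elliptic curve $C_t\subset X_t$ with $D_t\cdot C_t=0$. For very general $t$, the divisor $D_t$ is nef with $\nu(D_t)=2$. By semicontinuity, $\OO_{C_t}(mD_t)$ has no sections for any $m$ not divisible by $n$. This completes the proof of Theorem~\ref{thm.ex}.\qed

\section{Other numerical dimensions}

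\begin{proof}[Proof of Corollary~\ref{cor.all}]
The divisor $D$ is semiample by \cite{KMM}. If $\nu(D)=0$, then $D=0$. If $\nu(D)=3$, then $r(D)=1$ by the Basepoint-free Theorem, and $mD$ is free for $m\ge7$ by Theorem~\ref{thm.AS}. If $\nu(D)=2$, we apply Theorem~\ref{thm.N1}.

Suppose that $\nu(D)=1$, with Iitaka fibration $f\colon X\to\PP^1$. Being effective, $D$ is a sum of divisors $F_0=\frac1mf^*(p)$, where $m$ is the greatest common divisor of the multiplicities of the fibre over $p$. We show that $m\le6$, so that $60D$ is free. If the general fibre $F$ is a K3 surface, Riemann--Roch gives $\chi(X,F_0)=2/m$, so $m\le2$.

Let $F$ be abelian and $m>1$. The fibre over $p$ has no reduced component, so by A'Campo's formula \cite{AC} the local monodromy $\theta$ has Lefschetz number $\det(1-\theta\mid H^1(F))=0$. As $\theta$ is integral, quasi-unipotent and of determinant $1$, its eigenvalues on $H^1(F)$ are $1,1,\xi,\xi^{-1}$, with $\xi$ of order $e\le6$. So $\theta^e$ is unipotent on $H^2(F)$.

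Let $t$ be a coordinate at $p$. By Schmid's estimates \cite{Sch}, the fibre integral of $|\Omega/dt|^2$ equals $|t|^{2k/e}$ for some $k\in\Z$, up to factors of logarithmic growth. The supremum $c$ of the real numbers $s$ for which $|t|^{-2s}|\Omega|^2$ is integrable near the fibre is therefore $1+k/e$. Computing on $X$ gives $0<c\le1/m$. Hence $1/e\le c\le1/m$, and $m\le6$.
\end{proof}

\begin{rem}
A semiample divisor with $\nu(D)=1$ which is not linearly equivalent to an effective one may restrict to a non-trivial torsion bundle on the general abelian fibre. If this bundle has order $k$, the argument above shows that $60kD$ is free. We do not bound $k$ here.
\end{rem}

\begin{thebibliography}{EFGMS}

\bibitem[AC]{AC} N.~A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975).

\bibitem[Amb]{Amb} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005).

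\bibitem[AGO]{AGO} L.~B.~Anderson, J.~Gray, P.-K.~Oehlmann, \emph{F-theory on quotients of elliptic Calabi--Yau threefolds}, arXiv:1906.11955.

\bibitem[Arm]{Arm} M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968).

\bibitem[AM]{AM} P.~S.~Aspinwall, D.~R.~Morrison, \emph{Point-like instantons on K3 orbifolds}, Nuclear Phys. B \textbf{503} (1997).

\bibitem[Bir]{Bir} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012).

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King, M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[EFGMS]{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri, R.~Svaldi, \emph{Boundedness of some fibered $K$-trivial varieties}, arXiv:2507.00973.

\bibitem[FHS]{FHS} S.~Filipazzi, C.~D.~Hacon, R.~Svaldi, \emph{Boundedness of elliptic Calabi--Yau threefolds}, arXiv:2112.01352.

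\bibitem[Gro]{Gro} M.~Gross, \emph{A finiteness theorem for elliptic Calabi--Yau threefolds}, Duke Math. J. \textbf{74} (1994).

\bibitem[HK]{HK} K.~Hashimoto, A.~Kanazawa, \emph{Calabi--Yau threefolds of type K (I): classification}, Int. Math. Res. Not. (2017).

\bibitem[KMM]{KMM} S.~Keel, K.~Matsuki, J.~McKernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. \textbf{75} (1994); corrections, ibid. \textbf{122} (2004).

\bibitem[Kol89]{Kol89} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989).

\bibitem[Kol93]{Kol93} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993).

\bibitem[Kol97]{Kol97} J.~Koll\'ar, \emph{Singularities of pairs}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 1 (1997).

\bibitem[LOP]{LOP} V.~Lazi\'c, K.~Oguiso, Th.~Peternell, \emph{Nef line bundles on Calabi--Yau threefolds, I}, arXiv:1601.01273.

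\bibitem[Lee]{Lee} S.-J.~Lee, \emph{Explicit bounds in elliptic Calabi--Yau threefolds: dialogues between physics and geometry}, arXiv:2611.37923.

\bibitem[LS]{LS} H.~Liu, R.~Svaldi, \emph{Rational curves and strictly nef divisors on Calabi--Yau threefolds}, arXiv version of October 2020.

\bibitem[Mor]{Mor} D.~R.~Morrison, \emph{The birational geometry of surfaces with rational double points}, Math. Ann. \textbf{271} (1985).

\bibitem[Nak]{Nak} N.~Nakayama, \emph{Local structure of an elliptic fibration}, Adv. Stud. Pure Math. \textbf{35} (2002).

\bibitem[NS]{NS} Y.~Namikawa, J.~H.~M.~Steenbrink, \emph{Global smoothing of Calabi--Yau threefolds}, Invent. Math. \textbf{122} (1995).

\bibitem[Nik]{Nik} V.~V.~Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. \textbf{38} (1979).

\bibitem[Nor]{Nor} M.~V.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983).

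\bibitem[Ogu]{Ogu} K.~Oguiso, \emph{On algebraic fiber space structures on a Calabi--Yau $3$-fold}, Internat. J. Math. \textbf{4} (1993).

\bibitem[OP]{OP} K.~Oguiso, Th.~Peternell, \emph{On polarized canonical Calabi--Yau threefolds}, Math. Ann. \textbf{301} (1995).

\bibitem[OS]{OS} K.~Oguiso, J.~Sakurai, \emph{Calabi--Yau threefolds of quotient type}, Asian J. Math. \textbf{5} (2001).

\bibitem[OAI]{OAI} OpenAI, \emph{Numerical semiampleness of nef adjoint divisors}, preprint, 3 October 2026, \texttt{github.com/openai/math}.

\bibitem[Sch]{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\end{thebibliography}

\end{document}
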